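# Rigidity of Groups of PL-homeomorphisms of the Real Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bieri and Strebel proved that isomorphisms between their groups $G(I;A,P)$ are induced by PL-homeomorphisms when the slope group $P$ is not cyclic. We remove this hypothesis. In all cases the group determines $P$, and it determines $A$ up to a scalar. Every isomorphism is induced by a PL-homeomorphism, except in the family where Brin and Guzmán found exotic automorphisms. We also determine the pairs $(A,P)$ for which the same rigidity holds for arbitrary homomorphisms into the group of finitary PL-homeomorphisms. As applications we answer an embedding question of Belk, Hyde and Moore and complete Matui's classification of Stein's groups.

# Introduction

## 1 Background

### 1.1 The groups of Bieri and Strebel

A homeomorphism between open intervals is *PL* if it is locally affine off a closed discrete set of breaks. It is *finitary* if this set is finite. The increasing finitary PL-homeomorphisms of $\mathbb R$ form the group $\mathrm{PL}_o(\mathbb R)$.

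A *pair* $(A,P)$ consists of a subgroup $P\ne 1$ of $\mathbb R^\times_{>0}$ and a $\mathbb Z[P]$-submodule $A\neq0$ of $\mathbb R$. For a closed interval $I$ of positive length, $G(I;A,P)$ is the group of those elements of $\mathrm{PL}_o(\mathbb R)$ that preserve $A$ and have support in $I$, slopes in $P$ and breaks in $A$. The elements whose support is relatively compact in $\operatorname{Int}(I)$ form the subgroup $B(I;A,P)$. We call a subgroup of $G(I;A,P)$ *large* if it contains the derived group $B(I;A,P)'$. The submodule generated by the products $(p-1)a$ is written $IP\cdot A$.

Every isomorphism between large subgroups is conjugation by a unique homeomorphism $\varphi$ [BS16, Theorem E16.4]. The main rigidity theorem of Bieri and Strebel [BS16, Theorem E17.1] adds that, if $P$ is not cyclic, then $\varphi$ is PL and the two pairs agree up to rescaling the module. For cyclic $P$ they reach this conclusion for the full groups of the line and of a half line. Compact intervals are left open.

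### 1.2 Later work

Brin [Bri96] showed that all automorphisms of Thompson's group $F=G([0,1];\mathbb Z[1/2],\operatorname{gp}(2))$ are induced by PL-homeomorphisms. Brin and Guzmán [BG98] found *exotic* automorphisms, that is, automorphisms with $\varphi$ not PL, when $2$ is replaced by an integer $n\ge3$.

Matui [Mat24] classified the analogous groups of discontinuous maps when $P$ is finitely generated and $A$ has rank at least $2$. Obstructions to embeddings were found by Lodha [Lod20], Hyde and Moore [HM23], and Hyde, Skipper and Zaremsky [HSZ26]. The Notes at the end compare these papers with ours.

## 2 Outline of the results

We distinguish three kinds of pairs. A pair $(A,P)$ is

- *$n$-adic* (or simply *adic*) if $P=\operatorname{gp}(n)$ and $A=s\cdot\mathbb Z[1/n]$ for an integer $n\geq 2$ and a real $s>0$;
- *quadratic* if $A\cong\mathbb Z^2$ as an abelian group;
- *ordinary* otherwise.

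In a quadratic pair, $P$ consists of positive units of a real quadratic field, so it is cyclic. Hence every pair with non-cyclic $P$ is ordinary. So are $(\mathbb Z[1/6],\operatorname{gp}(3/2))$ and $(\mathbb Q,\operatorname{gp}(2))$. The pair $(IP\cdot A,P)$ is always of the same kind as $(A,P)$, because $IP\cdot A=(p-1)A$ when $P=\operatorname{gp}(p)$.

### 2.1 Isomorphisms

**Theorem 1.** *Let $G\le G(I;A,P)$ and $\bar G\le G(\bar I;\bar A,\bar P)$ be large subgroups, and let $\varphi\colon\operatorname{Int}(I)\to\operatorname{Int}(\bar I)$ induce an isomorphism $G\to\bar G$.*

*(i) One has $\bar P=P$ and $\bar A=sA$ for some real $s\ne0$.*

*(ii) Unless $(A,P)$ is $n$-adic with $n\ge3$, the map $\varphi$ is PL, with breaks in $A$ and slopes in $sP$ for such an $s$.*

By [BG98] the exception is needed for every $n\ge 3$. The theorem solves the isomorphism problem for the groups $G([0,b];A,P)$ with cyclic $P$. It also yields their outer automorphism groups outside the exceptional family (Section 9).

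### 2.2 Homomorphisms

The next theorem assumes nothing about the image. It therefore goes beyond [BS16] for non-cyclic $P$ as well.

**Theorem 2.** *(i) Let $(A,P)$ be ordinary, let $G\le G(I;A,P)$ be large, and let $\rho\colon G\to\mathrm{PL}_o(\mathbb R)$ be a homomorphism. The support of $\rho(B(I;A,P)')$ has finitely many components $J_1,\dots,J_r$, and there are PL-homeomorphisms $\varphi_i\colon\operatorname{Int}(I)\to J_i$ with*
$$\rho(g)|J_i=\varphi_i\, g\,\varphi_i^{-1}\qquad(g\in G).$$

*(ii) If $(A,P)$ is not ordinary, this conclusion fails for some embedding of $B(I;A,P)$.*

It follows that, for ordinary $(A,P)$ and bounded $I$, the group $G(I;A,P)$ embeds in $G(\bar I;\bar A,\bar P)$ if and only if $P\subseteq\bar P$ and $sA\subseteq\bar A$ for some $s>0$ (Corollary B10.1).

### 2.3 Stein's groups

Let $A$ be countable and $0<\ell\in A$. Stein's group $V(A,P,\ell)$ consists of the right-continuous bijections of $[0,\ell[$ that are made of finitely many pieces $x\mapsto px+a$, with $p\in P$, $a\in A$ and endpoints in $A$ [Ste92].

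**Theorem 3.** *Suppose $(A,P)$ is not adic. Then $V(A,P,\ell)\cong V(\bar A,\bar P,\bar\ell)$ if and only if $\bar P=P$ and there is an $s>0$ with $\bar A=sA$ and $\bar\ell-s\ell\in IP\cdot\bar A$.*

Adic pairs give the Higman–Thompson groups, which were classified by Higman and Pardo [Par11]. The classification of Stein's groups is thus complete.

### 2.4 Method

The breaks of a PL-action of an affine group form a cocycle. For ordinary pairs every such cocycle is a coboundary (Section 4), and this forces the action to be PL-conjugate to the affine one (Section 5). For quadratic pairs there are non-trivial classes, and some are realized by actions (Section 7). An averaging argument shows that none of them can come from an isomorphism (Section 6). Chapter B deduces the three theorems.

# Chapter A. PL-actions of Affine Groups

In this chapter $(M,P)$ is a pair and $\Gamma=\operatorname{Aff}(M,P)$. This is the group generated by the maps $t_m(x)=x+m$ and $d_p(x)=px$ with $m\in M$ and $p\in P$.

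## 3 Preliminaries

Let $\mathcal D$ be the space of functions $\mathbb R\to\mathbb R$ that vanish off a closed discrete set. A *step function* is a right-continuous function that is locally constant off such a set. The jump operator $\partial f(x)=f(x)-f(x_-)$ maps the step functions onto $\mathcal D$. Its kernel consists of the constants.

A *cocycle* assigns functions to group elements in such a way that
$$j(\gamma\gamma')=j(\gamma)\circ\gamma'+j(\gamma').$$
Every function $u$ gives a cocycle $\delta u(\gamma)=u\circ\gamma-u$. We reserve the word *coboundary* for $\delta v$ with $v\in\mathcal D$, and we write $j(m)$ for $j(t_m)$. The relations $t_mt_{m'}=t_{m'}t_m$ and $t_{pm}d_p=d_pt_m$ give
$$j(m)\circ t_{m'}-j(m)=j(m')\circ t_m-j(m'),\tag{3.1}$$
$$j(pm)\circ d_p-j(m)=j(d_p)\circ t_m-j(d_p).\tag{3.2}$$

**Lemma A3.1.** *(i) For $m>0$, every $f\in\mathcal D$ equals $v\circ t_m-v$ for some $v\in\mathcal D$ supported on $\operatorname{supp}f+\mathbb Zm$.*

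*(ii) A cocycle $j\colon\Gamma\to\mathcal D$ that vanishes on a dense subgroup $M_0$ of $M$ is zero.*

*Proof.* (i) Put $v=0$ on $[0,m[$ and solve recursively in both directions.

(ii) If $\gamma t_m=t_{m'}\gamma$ and $j(m)=j(m')=0$, then $j(\gamma)$ has period $m$. A function in $\mathcal D$ with a dense group of periods is zero. Apply this first to translations $\gamma$ with $m\in M_0$, and then to arbitrary $\gamma$ with $m\in M$. ∎

## 4 The basic result

**Theorem A4.1.** *If $(M,P)$ is ordinary, every cocycle $j\colon\Gamma\to\mathcal D$ is a coboundary.*

The proof rests on the following criterion.

**Lemma A4.2.** *Let $M_0$ be a dense subgroup of $M$. Let $Y=Y+M_0$ be a set containing $\operatorname{supp}j(m)$ for all $m\in M_0$. If $(Y+m')\cap Y=\emptyset$ for some $m'\in M$, then $j$ is a coboundary.*

*Proof.* Put $v=-1_Y\cdot j(m')$ and let $m\in M_0$. For $x\in Y$ we have $j(m)(x+m')=0$, so (3.1) gives $j(m)(x)=v(x+m)-v(x)$. For $x\notin Y$ both sides vanish. Now apply Lemma A3.1(ii) to $j-\delta v$. ∎

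*Proof of Theorem A4.1.* Suppose $j$ is not a coboundary. Rescale so that $1\in M$. By Lemma A3.1(i) we may assume $j(1)=0$.

*Case 1: $M$ contains an irrational number $\theta$.* Put $M_0=\mathbb Z+\mathbb Z\theta$. By (3.1), $j(\theta)$ has period $1$, so its support is $X+\mathbb Z$ with $X$ finite. The cocycle identity shows that $Y=X+M_0$ contains the support of every $j(m)$ with $m\in M_0$. Lemma A4.2 forces $M\subseteq X-X+M_0$. Hence $M/M_0$ is finite and the pair is quadratic.

*Case 2: $M\subseteq\mathbb Q$.* Then $P\subseteq\mathbb Q$. Let $p=a/b\in P$ be in lowest terms with $b>1$, and put $M_0=\mathbb Z[p]=\mathbb Z[1/b]$. Taking $m=b$ in (3.2) shows that $j(d_p)$ has period $b$. Therefore the $\mathbb Z[1/b]$-submodule $Y$ of $\mathbb R$ generated by $1$ and $\operatorname{supp}j(d_p)$ is finitely generated.

The elements $m\in M_0$ with $\operatorname{supp}j(m)\subseteq Y$ form a subgroup containing $1$. By (3.2) this subgroup is stable under multiplication by $p$, so it equals $M_0$. Lemma A4.2 now forces $M\subseteq Y$. Thus $M$ is a finitely generated $\mathbb Z[1/b]$-submodule of $\mathbb Q$, that is, $M=s\cdot\mathbb Z[1/b]$. Since $p^{-1}M=M$, it follows that $a=1$.

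So every element of $P$ is an integer or the reciprocal of one. Hence $P$ is discrete, say $P=\operatorname{gp}(n)$. The choice $p=1/n$ shows that the pair is $n$-adic. ∎

## 5 Application to PL-actions

A *model* of $\Gamma$ consists of an action $\gamma\mapsto\bar\gamma$ by increasing PL-homeomorphisms of an open interval $J$, together with a continuous non-decreasing surjection $\pi\colon J\to\mathbb R$ satisfying $\pi\bar\gamma=\gamma\pi$. Such a map $\pi$ is proper.

Let $c(\gamma)(x)$ be the logarithm of the right-hand slope of $\bar\gamma$ at $\max\pi^{-1}(x)$. By the chain rule, $c$ is a cocycle of step functions. We call $j=\partial c$ the *jump cocycle* of the model.

**Proposition A5.1.** *The map $\pi$ is a PL-homeomorphism in each of the following cases:*

*(i) $\pi$ is injective and $j$ is a coboundary;*

*(ii) $(M,P)$ is ordinary.*

*Proof.* In both cases $j=\delta v$ with $v\in\mathcal D$. Choose a step function $h$ with $\partial h=v$. Then
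$$c(\gamma)=h\circ\gamma-h+\chi(\gamma)$$
for a homomorphism $\chi\colon\Gamma\to\mathbb R$. Fix $p\ne1$ in $P$. The translations by the dense group $M_0=(p-1)M$ are commutators, so $\chi$ vanishes on them.

Let $\nu$ be $e^{-h}$ times the image of Lebesgue measure under $\pi$. It is finite on compact sets. Let $X_\gamma$ be the image under $\pi$ of the set of breaks of $\bar\gamma$, a closed discrete set. A change of variables gives
$$\nu(\gamma E)=e^{\chi(\gamma)}\nu(E)\quad\text{for Borel sets $E$ disjoint from }X_\gamma.\tag{5.1}$$

The set $Z$ of atoms of $\nu$ consists of the points with non-degenerate fibres, so it is $\Gamma$-invariant. It is empty in case (i). In case (ii), put
$$k(\gamma)(x)=\log\nu\{\gamma x\}-\log\nu\{x\}-\chi(\gamma)$$
for $x\in Z$, and $k(\gamma)=0$ off $Z$. This is a cocycle, and by (5.1) it has values in $\mathcal D$. By Theorem A4.1, $k=\delta v'$ with $v'\in\mathcal D$. So $\log\nu\{x\}-v'(x)$ is constant on each coset of $M_0$ in $Z$. Such a coset would provide infinitely many atoms of equal mass in $[0,1]$. Hence $Z=\emptyset$ in this case too.

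Thus $\pi$ is a homeomorphism. By (5.1), $\nu$ is invariant under $M_0$, so it is a multiple of Lebesgue measure. Therefore $\pi^{-1}$ is a primitive of a multiple of $e^h$, and it is PL. ∎

**Lemma A5.2.** *Let $\pi=\varphi^{-1}$ be a homeomorphism, and let all $\bar\gamma$ have slopes in a group $\bar P$. If $\varphi$ is affine with slope $s$ on an open interval $U$, then $\varphi$ is PL with slopes in $s\bar P$, and $P\subseteq\bar P$.*

*Proof.* Given $x$, choose $m\in M$ with $x+m\in U$ and use $\varphi=\bar t_{-m}\circ\varphi\circ t_m$ near $x$. For the last claim, conjugate the dilations about a point of $M\cap U$. ∎

## 6 Quadratic pairs

### 6.1 The cocycles

Let $\mathbb K$ be a real quadratic field with conjugation $x\mapsto x^*$. Let $M\subseteq A$ be subgroups of $\mathbb K$ isomorphic to $\mathbb Z^2$. The map $x\mapsto(x,x^*)$ carries both onto lattices of $\mathbb R^2$. Hence the sets $\{x\in A:|x^*|\le r\}$ are closed and discrete in $\mathbb R$.

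Put $\sigma(x)=\operatorname{sign}x^*$. For $w\colon A/M\to\mathbb R$, regard the product $w\sigma$ as a function on $\mathbb R$ that vanishes off $A$. Then
$$(w\sigma)\circ t_a-(w\circ t_a)\,\sigma\in\mathcal D\qquad(a\in A).\tag{6.1}$$
In particular, $\delta(w\sigma)$ is a cocycle $M\to\mathcal D$.

**Lemma A6.1.** *(i) If $w\sigma-v$ is $M$-invariant for some $v\in\mathcal D$, then $w=0$.*

*(ii) Every cocycle $k\colon M\to\mathcal D$ whose values are supported on $A$ equals $\delta(w\sigma+v)$ for some $w$ and some $v\in\mathcal D$ supported on $A$.*

*(iii) This cocycle has the form $\partial c$, with $c$ a cocycle of step functions, if and only if the values of $w$ add up to $0$.*

*Proof.* (i) If $m\in M\smallsetminus\{0\}$ tends to $0$, then $|m^*|\to\infty$. The points $x\pm m$ therefore show that $\sigma$ takes each of the values $\pm1$ on a dense subset of every coset.

(ii) and (iii). Fix a basis $m_1,m_2>0$ of $M$. For any cocycle $k\colon M\to\mathcal D$, choose step functions $c_i$ with $\partial c_i=k(m_i)$. By (3.1),
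$$e(k)=c_2\circ t_{m_1}+c_1-c_1\circ t_{m_2}-c_2$$
has no jumps. It is thus a constant, and it does not depend on the choice of the $c_i$. It is linear in $k$ and unchanged when $k$ is translated. It vanishes exactly when $k$ lifts to a cocycle of step functions. In particular it vanishes on coboundaries.

Suppose $k$ is supported on one coset $C$ and $e(k)=0$. By Lemma A3.1(i), modify $k$ so that $k(m_1)=0$. Then $k(m_2)$ is a finitely supported function on $C/\mathbb Zm_1$ with sum $e(k)=0$. The powers of $t_{m_2}$ act simply transitively on this set. So $k$ is the coboundary of a function supported on $C$.

By (i), the number $\kappa=e(\delta(1_C\sigma))$ is therefore non-zero. By (6.1) it does not depend on $C$. Assertion (ii) follows with $w(C)=e(1_Ck)/\kappa$. Assertion (iii) follows from $e(k)=\kappa\sum_C w(C)$. ∎

### 6.2 A rigidity criterion

**Proposition A6.2.** *Let $(A,\operatorname{gp}(p))$ be quadratic, with $p>1$, and put $M=(p-1)A$. Let $\varphi$ be an increasing homeomorphism of $\mathbb R$ such that every $\bar\gamma=\varphi\gamma\varphi^{-1}$, $\gamma\in\Gamma$, is PL with breaks in $\varphi(A)$. Then $\varphi$ is PL in each of the following cases:*

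*(i) $p^*=-1/p$;*

*(ii) $p^*=1/p$, and there is a number $\bar p\le p$ such that, for every $a\in A$, the conjugate of the dilation by $p$ about $a$ has right-hand slope $\bar p$ at $\varphi(a)$.*

*Proof.* Rescale so that $A\subseteq\mathbb K=\mathbb Q(p)$, and put $d=d_p$. By Lemma A6.1, the jump cocycle $j$ agrees on $M$ with $\delta u$, where $u=w\sigma+v$ and $\sum w=0$. Note that $d$ preserves every coset of $M$ in $A$.

In case (i), formula (3.2) says that $u\circ d-u-j(d)$ is $M$-invariant. This function is congruent to $-2w\sigma$ modulo $\mathcal D$, so $w=0$. Lemma A3.1(ii) and Proposition A5.1(i) finish the proof.

In case (ii) we have $u\circ d-u\in\mathcal D$. So $j=\delta u$ on all of $\Gamma$, by Lemma A3.1(ii). We continue in three steps.

*Step 1: averaging.* Let $\mathcal T$ be a transversal of $M$ in $A$ and put $N=|\mathcal T|$. For $a\in\mathcal T$ and $\gamma\in\Gamma$, the map $\gamma^a=t_a\gamma t_a^{-1}$ lies in $\Gamma$. The cocycle
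$$\tilde c(\gamma)=\sum_{a\in\mathcal T}c(\gamma^a)\circ t_a$$
has jumps $\delta\tilde u$, where $\tilde u=\sum_a u\circ t_a$. By (6.1) and $\sum w=0$, the function $\tilde u$ lies in $\mathcal D$. Hence
$$\tilde c(\gamma)=h\circ\gamma-h+\chi(\gamma)\tag{6.2}$$
for a step function $h$ and a homomorphism $\chi$. As $(p-1)M$ has finite index in $M$, the map $\chi$ vanishes on translations. Evaluating (6.2) at $0$ gives $\chi(d)=N\log\bar p$.

*Step 2: contractions without breaks.* By Lebesgue's theorem on monotone functions, there is an $x\notin A$ such that $\varphi$ has a finite derivative at $x+a$ for all $a\in\mathcal T$. Since $M$ gives a lattice in $\mathbb R^2$, there are $r>0$ and $m_k\in M$ with
$$|m_k-p^kx|\le r,\qquad |m_k^*|\le r\qquad(k\ge1).$$
Put $\gamma_k(y)=p^{-k}(y+m_k)$. Then
$$|\gamma_k(y)-x|\le(r+1)p^{-k}\qquad(0\le y\le1).\tag{6.3}$$

The jump of $c(\gamma_k^a)\circ t_a$ at $y$ is $u(\gamma_ky+a)-u(y+a)$. It vanishes for $y\notin A$.

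Let $y\in A\cap[0,1]$. The points $\gamma_ky+a$ and $y+a$ lie in the same coset of $M$. Their conjugates are $p^k(y^*+m_k^*)+a^*$ and $y^*+a^*$, and these have the same sign if $|y^*|>r+|a^*|$. Moreover $x+a\notin\operatorname{supp}v$, so $v$ vanishes on $\gamma_k[0,1]+a$ for large $k$.

For large $k$, all jumps in $[0,1]$ therefore lie in the set of those $y\in A\cap[0,1]$ for which $|y^*|\le r+|a^*|$ or $v(y+a)\ne0$ for some $a\in\mathcal T$. This set is finite and independent of $k$. Choose an open interval $E\subseteq[0,1]$ that misses it. Then there are numbers $\lambda_{a,k}>0$ with
$$\varphi(\gamma_ky+a)-\varphi(\gamma_ky'+a)=\lambda_{a,k}\bigl(\varphi(y+a)-\varphi(y'+a)\bigr)\qquad(y,y'\in E).\tag{6.4}$$

*Step 3: passage to the limit.* Since $h$ is locally bounded, (6.2) gives
$$\prod_a\lambda_{a,k}\ge\varepsilon\,\bar p^{\,-kN}\ge\varepsilon\,p^{-kN},$$
with $\varepsilon>0$ independent of $k$.

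Multiply (6.4) by $p^k$. By (6.3), the left side tends to $\varphi'(x+a)(y-y')$. So $p^k\lambda_{a,k}$ has a finite limit $\lambda_a$. The product of these limits is at least $\varepsilon$, so each is positive. Now
$$\varphi'(x+a)(y-y')=\lambda_a\bigl(\varphi(y+a)-\varphi(y'+a)\bigr)$$
shows that $\varphi$ is affine on $E+a$. By Lemma A5.2, $\varphi$ is PL. ∎

## 7 Construction of non-standard actions

**Proposition A7.1.** *If $(M,P)$ is not ordinary, there is a homeomorphism $\varphi$ of $\mathbb R$ onto an open interval which is not PL, although all elements of $\varphi\Gamma\varphi^{-1}$ are PL.*

*Proof.* Write $(\gamma^*\nu)(E)=\nu(\gamma E)$. We take for $\varphi$ the distribution function of a Radon measure $\nu$ without atoms and with full support. The map $\varphi\gamma\varphi^{-1}$ is PL if $\gamma^*\nu$ is a positive step function times $\nu$. It suffices to check this on generators of $\Gamma$.

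*The adic case.* We may assume $M=\mathbb Z[1/n]$, so that $t_1$ and $d_n$ generate $\Gamma$. Let $\nu$ be the periodic extension of a Bernoulli measure on the base $n$ digits, with positive weights that are not all equal. It has the required properties, and it is singular.

*The quadratic case.* Let $P=\operatorname{gp}(p)$ with $p>1$, let $M\subseteq\mathbb K=\mathbb Q(p)$, and put $d=d_p$. The group $A_1=(p^2+1)^{-1}M$ contains $M$ with index $(p^2+1)(p^{-2}+1)>4$. So there is a $z\in A_1/M$ with $2z\ne0$. Its $P$-orbit consists of the four elements $\pm z,\pm pz$.

If $p^*<0$, let $w$ be $1$ at $\pm z$ and $-1$ at $\pm pz$. If $p^*>0$, let $w$ be $1$ on the orbit and $-4$ at $0$. Put $w=0$ elsewhere. In both cases $u=w\sigma$ satisfies $u\circ d=u$. By Lemma A6.1(iii), there is a cocycle $c$ of step functions on $M$ with $\partial c=\delta u$.

Let $X$ be the ordered space obtained from $\mathbb R$ by doubling the points of $\mathbb K$. It is locally compact, and step functions with jumps in $\mathbb K$ are continuous on it. For $\chi\in\operatorname{Hom}(M,\mathbb R)$, let $\mathcal C_\chi$ be the set of non-zero Radon measures on $X$ with
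$$t_m^*\nu=e^{c(m)+\chi(m)}\nu\qquad(m\in M).$$

Fix a positive basis $m_1,m_2$ of $M$ and prescribe $\chi(m_1)$. Define a step function $h$ by $h=0$ on $[0,m_1[$ and $h\circ t_{m_1}-h=c(m_1)+\chi(m_1)$. Then $f=c(m_2)+h-h\circ t_{m_2}$ has period $m_1$. Under $\mu=e^{-h}\nu$, the set $\mathcal C_\chi$ corresponds to the non-zero finite measures on the compact space $X/\mathbb Zm_1$ with
$$t_{m_2}^*\mu=e^{f+\chi(m_2)}\mu.$$
Apply the Schauder–Tychonoff theorem to the map $\mu\mapsto e^{-f}t_{m_2}^*\mu$, normalized to act on probability measures. It gives a solution for some value of $\chi(m_2)$.

By the Denjoy–Koksma inequality [Her79, Chapter VI], there are infinitely many $q$ for which the $q$-th Birkhoff sum of $f$ differs from $q\cdot\operatorname{mean}(f)$ by at most $\operatorname{Var}f$. Comparing total masses gives $\chi(m_2)=-\operatorname{mean}(f)$, so this value is unique. The same bound excludes atoms, because an atom would have infinitely many translates with masses bounded below.

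Let $\iota\colon M\to\mathbb R$ be the inclusion. Multiplication by $e^{tx}$ maps $\mathcal C_\chi$ onto $\mathcal C_{\chi+t\iota}$. Hence the $\chi$ with $\mathcal C_\chi\ne\emptyset$ form a line $\chi_0+\mathbb R\iota$.

Since $u\circ d=u$, the difference $\beta(m)=c(pm)\circ d-c(m)$ is a constant for each $m$. So $d^*$ maps $\mathcal C_\chi$ into $\mathcal C_{\chi\circ d+\beta}$. The resulting self-map of the line is affine with ratio $p\neq 1$, and it has a fixed point $\chi$. The measures in $\mathcal C_\chi$ for which $\mu$ has mass $1$ form a compact convex set. A second use of the Schauder–Tychonoff theorem gives a $\nu\in\mathcal C_\chi$ with $d^*\nu$ proportional to $\nu$.

Project $\nu$ to $\mathbb R$. It has no atoms, and its support is $M$-invariant, hence full. The jump cocycle of the resulting model is $\delta u$ on $M$. If $\varphi$ were PL, this would be a coboundary, contrary to Lemma A6.1(i). ∎

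# Chapter B. Isomorphisms and Homomorphisms

In Sections 8 to 10 we put $M=IP\cdot A$ and $\Gamma=\operatorname{Aff}(M,P)$. For an open interval $U$, let $B(U)$ be the group of elements of $G(\mathbb R;A,P)$ with support relatively compact in $U$. Put $S(U)=B(U)'$.

## 8 Preliminaries

We use the following results of [BS16].

- **(Q1)** (Theorem A4.1.) Let $a<c$ and $a'<c'$ lie in $A$. Some element of $G(\mathbb R;A,P)$ maps $[a,c]$ onto $[a',c']$ if and only if $(c'-a')-(c-a)\in M$.
- **(Q2)** (Corollary C10.3.) The group $S(U)$ is simple and non-abelian.
- **(Q3)** (Proof of Proposition C10.1.) Some PL-homeomorphism $\mathbb R\to U$ conjugates $B(\mathbb R)$ onto $B(U)$.
- **(Q4)** (Theorem E16.4.) An isomorphism of large subgroups is induced by a unique homeomorphism $\varphi$, and $\varphi$ maps $A\cap\operatorname{Int}(I)$ onto $\bar A\cap\operatorname{Int}(\bar I)$. In particular, $S(U)$ has trivial centralizer in $\operatorname{Homeo}(U)$.
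- **(Q5)** (Proposition E16.9.) If this $\varphi$ has a one-sided derivative $s\neq0$ at a point of $A$, then $\bar P=P$, $\bar A=sA$, and $\varphi$ is PL with breaks in $A$ and slopes in $sP$.

The next two lemmata are variants of arguments in [BS16].

**Lemma B8.1.** *Let $f\in G(\mathbb R;A,P)$ satisfy $f(a)-a\in M$ for all $a\in A$. If $K$ and $f(K)$ are compact subintervals of $U$, then $f$ agrees on $K$ with an element of $S(U)$.*

*Proof.* Enlarge $K$ slightly so that its endpoints lie in $A$. By (Q1), $f|K$ extends to some $g\in B(U)$. Since $\Gamma$ can shrink any compact interval into any open one, the same construction gives an $h\in B(U)$ that moves $\operatorname{supp}g$ off $K$. The commutator $g\cdot hg^{-1}h^{-1}$ agrees with $f$ on $K$. ∎

The lemma applies to all $f\in\Gamma$. So every orbit of $S(U)$ in $U$ is dense. Together with (Q1), it also shows that the orbits of $S(\mathbb R)$ in $A$ are the cosets of $M$.

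**Lemma B8.2.** *If $U$ is a union of open intervals $U_i$, then the groups $S(U_i)$ generate $S(U)$.*

*Proof.* By compactness and induction, it suffices to treat $U=U_1\cup U_2$, where $U_1$ overlaps $U_2$ from the left.

Fix $b\in A\cap U_1\cap U_2$ and let $g\in B(U)$. After inverting $g$ if necessary, we have $g(b)\le b$. By (Q1), some $g_1\in B(U_1)$ agrees with $g$ on $]-\infty,b]$, and then $g_1^{-1}g\in B(U_2)$. So $B(U_1)$ and $B(U_2)$ generate $B(U)$.

Let $H$ be generated by $S(U_1)$ and $S(U_2)$. Every $f\in B(U_i)$ is conjugate in $B(U_i)$ to some $f_1\in B(U_1\cap U_2)$. Then $f\in S(U_i)f_1$, and $f_1$ normalizes both $S(U_1)$ and $S(U_2)$. Hence $H$ is normal in $B(U)$, and $H=S(U)$ by (Q2). ∎

## 9 Isomorphisms and automorphism groups

### 9.1 Proof of Theorem 1

If $\varphi$ is PL, both assertions follow from (Q5). Assume that it is not.

The elements of $G$ with relatively compact support in $\operatorname{Int}(I)$ form a group whose derived group is $B(I;A,P)'$. So $\varphi$ conjugates $B(I;A,P)'$ onto $B(\bar I;\bar A,\bar P)'$. By (Q3) and a reflection, we may assume that $\varphi$ is an increasing homeomorphism of $\mathbb R$ conjugating $S(\mathbb R)$ onto $\bar S(\mathbb R)$.

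By Lemma B8.1 and (Q4), every element of $\varphi\Gamma\varphi^{-1}$ is PL with breaks in $\bar A=\varphi(A)$. Proposition A5.1(ii) shows that $(A,P)$ is not ordinary. By symmetry, neither is $(\bar A,\bar P)$. Write $P=\operatorname{gp}(p)$ and $\bar P=\operatorname{gp}(\bar p)$ with $p,\bar p>1$.

We need two observations. First, $\varphi$ matches the orbits in $A$ with those in $\bar A$, so
$$N=|A:(p-1)A|=|\bar A:(\bar p-1)\bar A|.$$

Second, let $a\in A$. The right-hand germs at $a$ of the stabilizer of $a$ in $S(\mathbb R)$ form an infinite cyclic group. Its expanding generator is the dilation by $p$ about $a$. The map $\varphi$ carries it to the expanding generator at $\varphi(a)$, which has slope $\bar p$.

Suppose one of the pairs is quadratic, say $(A,P)$. If both are, choose the notation so that $\bar p\le p$. Proposition A6.2(i) forces $p^*=1/p$, so
$$N=(p-1)(1-1/p)<p-1.$$
If $(\bar A,\bar P)$ is adic, then $N=\bar p-1$, and again $\bar p\le p$. In either case Proposition A6.2(ii) shows that $\varphi$ is PL, a contradiction.

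So both pairs are adic, and $p=N+1=\bar p$. This proves (i).

If $p=2$, rescaling and (Q3) turn $\varphi$ into a homeomorphism of $]0,1[$ that normalizes $F'$. Every such homeomorphism is PL [Bri96, Theorem 1]. Hence $p\ge3$, which proves (ii). ∎

### 9.2 Consequences

**Corollary B9.1.** *Let $P$ be cyclic, and let $b\in A$ and $\bar b\in\bar A$ be positive. Then $G([0,b];A,P)\cong G([0,\bar b];\bar A,\bar P)$ if and only if $\bar P=P$ and $\bar A=sA$ for some $s>0$.*

*Proof.* Necessity is Theorem 1(i). For sufficiency, conjugate by $x\mapsto sx$ and use that, for cyclic $P$, the isomorphism type does not depend on $b$ [BS16, Theorem E16.7]. ∎

Put $\operatorname{Aut}(A)=\{s\in\mathbb R^\times: sA=A\}$.

**Corollary B9.2.** *Let $P=\operatorname{gp}(p)$ with $p>1$, let $1\in A$, and put $G=G([0,1];A,P)$. The group $G$ has an exotic automorphism if and only if $(A,P)$ is $n$-adic with $n\ge3$. In all other cases there is an exact sequence*
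$$1\to L\to\operatorname{Out}G\to\operatorname{Aut}(A)/P\to1.$$
*Here $L$ has index $|A:IP\cdot A|$ in the square of the circle group $T(\mathbb R/\mathbb Z(p-1);A,P)$.*

*Proof.* The first assertion follows from Theorem 1(ii) and [BG98]. The displayed sequence is the description, given in [BS16, Section 19.3], of the part of $\operatorname{Out}G$ induced by PL-homeomorphisms. ∎

**Examples.** Let $\tau$ be the golden ratio, and let $F_\tau=G([0,1];\mathbb Z[\tau],\operatorname{gp}(\tau))$ be Cleary's group, with circle version $T_\tau$. Then $\operatorname{Out}F_\tau$ contains $T_\tau\times T_\tau$ with index $2$. For the pair $(\mathbb Z[1/6],\operatorname{gp}(3/2))$, the group $L$ is again the full square, and the quotient is $\mathbb Z\times\mathbb Z/2$.

## 10 Homomorphisms into $\mathrm{PL}_o(\mathbb R)$

### 10.1 Proof of Theorem 2(i)

By (Q3), we may first treat the case $G=S=S(\mathbb R)$. Let $\Omega(U)$ be the union of the supports of the elements of $\rho(S(U))$, and put $\Omega=\Omega(\mathbb R)$.

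*Part 1: if $U\cap U'=\emptyset$, then $\Omega(U)\cap\Omega(U')=\emptyset$.* Suppose $f\in\rho(S(U))$ and $f'\in\rho(S(U'))$ both move a point $y$. Let $O$ and $O'$ be the components of their supports that contain $y$.

The support of a finitary map has finitely many components, so every increasing map commuting with it preserves each of them. Thus $\rho(S(U))$ preserves $O'$, and $f'$ preserves $O$. Neither interval can then contain an endpoint of the other, so $O=O'$.

The germs of $\rho(S(U))$ at the left end of $O$ form a group that is both perfect and metabelian, hence trivial. But $f$ has no fixed point in $O$. This is a contradiction.

*Part 2: an equivariant map.* Let $y\in\Omega(U)$. By Lemma B8.2, there is an $x\in U$ such that $y\in\Omega(U')$ for every open interval $U'$ containing $x$. By Part 1, only one real number $x$ has this property. Call it $\pi(y)$.

Then $\pi^{-1}(U)=\Omega(U)$ for every $U$. So $\pi\colon\Omega\to\mathbb R$ is continuous, and it is equivariant by construction. Let $J$ be a component of $\Omega$. It is invariant, so $\pi(J)$ is an $S$-invariant interval, and $\pi(J)=\mathbb R$.

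*Part 3: $\pi$ is monotone on $J$.* Otherwise, up to symmetry, there are $y_1<y_2<y_3$ in $J$ and an $x$ with $\pi(y_1),\pi(y_3)<x<\pi(y_2)$. Put $U=\,]x,\infty[$. The component of $\Omega(U)$ containing $y_2$ lies in $[y_1,y_3]$ and is invariant under $\rho(S(U))$. Its image is a bounded $S(U)$-invariant subset of $U$, which is impossible.

After reflecting $J$ if necessary, we may assume that $\pi|J$ is non-decreasing. Its fibres are compact intervals.

*Part 4: if $g\in S$ is the identity on $U$, then $\rho(g)$ is the identity on $J\cap\pi^{-1}(U)$.* The map $\rho(g)$ commutes with $\rho(S(U))$. The boundary of its support is finite, so it is fixed pointwise by $\rho(S(U))$ and misses $\pi^{-1}(U)$. But $J\cap\pi^{-1}(U)$ is an interval, and $\rho(g)$ fixes the endpoints of the fibres in it. The claim follows.

*Part 5: conclusion.* Let $\gamma\in\Gamma$. For each bounded open interval $U$, Lemma B8.1 gives a $g\in S$ that agrees with $\gamma$ on $U$. Define $\bar\gamma=\rho(g)$ on $J\cap\pi^{-1}(U)$. By Part 4 these definitions are compatible and yield a model of $\Gamma$. By Proposition A5.1(ii), $\pi|J$ is a PL-homeomorphism. Its inverse $\varphi$ satisfies $\rho(g)|J=\varphi g\varphi^{-1}$ for all $g\in S$.

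A fixed $g\ne1$ thus acts non-trivially on every component of $\Omega$. Since $\rho(g)$ is finitary, there are only finitely many components.

Finally let $G$ be any large subgroup, and apply the above to its normal subgroup $B(I;A,P)'$. The group $\rho(G)$ permutes the components $J_i$ and preserves their order, so it preserves each of them. For $g\in G$, the maps $g$ and $\varphi_i^{-1}\rho(g)\varphi_i$ induce the same automorphism of $B(I;A,P)'$. By (Q4) they are equal. ∎

### 10.2 Proof of Theorem 2(ii)

By (Q3) we may take $I=\mathbb R$. Let $\varphi$ be as in Proposition A7.1. By (Q1), every $g\in B(\mathbb R)$ is made of finitely many pieces of elements of $\Gamma$. So $\varphi g\varphi^{-1}$ is PL with compact support, and it extends by the identity to an element of $\mathrm{PL}_o(\mathbb R)$. By (Q4), $\varphi$ is the only homeomorphism inducing this embedding, and it is not PL. ∎

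### 10.3 The embedding problem

**Corollary B10.1.** *Let $(A,P)$ be ordinary, let $I$ be bounded, and let $\bar G=G(\bar I;\bar A,\bar P)$ be arbitrary. The following are equivalent:*

*(i) $G(I;A,P)$ embeds in $\bar G$;*

*(ii) $B(I;A,P)'$ embeds in $\bar G$;*

*(iii) $P\subseteq\bar P$ and $sA\subseteq\bar A$ for some $s>0$.*

*Proof.* Clearly (i) implies (ii).

Assume (ii). Take a map $\varphi_1$ from Theorem 2, and an open interval $U$ on which it is affine with slope $\pm s$, where $s>0$. Let $a\in A\cap U$ and $1\ne p\in P$. By Lemma B8.1, some element of $B(I;A,P)'$ fixes $a$ and has slopes $1$ and $p$ on the two sides of $a$. Its image has a break at $\varphi_1(a)$ with the same two slopes. So $p\in\bar P$ and $\varphi_1(a)\in\bar A$. The differences of points of $A\cap U$ generate $A$, which gives (iii).

Assume (iii). After multiplying $s$ by a small element of $\bar P$, we find $\bar a\in\bar A$ with $sI+\bar a\subseteq\bar I$. Conjugation by $x\mapsto sx+\bar a$ gives (i). ∎

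For a positive rational $q\ne1$, put $F_q=G([0,1];\mathbb Z[q,q^{-1}],\operatorname{gp}(q))$. Belk, Hyde and Moore showed that $F_{2/3}$ does not embed in $F$, and they asked for which $q$ the group $F_q$ does [BHM22, Question 2].

**Corollary B10.2.** *The group $F_q$ embeds in $F$ if and only if $q$ or $1/q$ is an integer.*

*Proof.* If neither is an integer, the pair is ordinary and $q\notin\operatorname{gp}(2)$, so Corollary B10.1 excludes an embedding. For integers, embeddings are given in [BCS01]. ∎

## 11 Stein's groups: proof of Theorem 3

If the stated conditions hold, a homothety followed by a map from (Q1) conjugates one group onto the other.

Conversely, suppose the groups are isomorphic. Let $X$ be the Cantor set obtained from $[0,\ell]$ by doubling the interior points that lie in $A$, and define $\bar X$ likewise. We use the reconstruction theorem of Rubin and Matui, as applied in [Mat24, Section 3]. It gives a homeomorphism $\Phi\colon X\to\bar X$ that conjugates the germs of $\operatorname{Aff}(A,P)$ between points of $X$ onto the corresponding germs of $\operatorname{Aff}(\bar A,\bar P)$.

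Pull Lebesgue measure back by $\Phi$ and extend it with period $\ell$ to a measure $\nu$ on $\mathbb R$. This measure has full support and no atoms. Let $\varphi$ be its distribution function, with $\varphi(0)=0$. Clopen subsets of $\bar X$ have measure in $\bar A$, so $\varphi(A)\subseteq\bar A$.

Let $\gamma\in\operatorname{Aff}(A,P)$. By compactness, every bounded interval is covered by finitely many intervals with endpoints in $A$, on each of which $\gamma$ scales $\nu$ by an element of $\bar P$. Hence $\varphi\gamma\varphi^{-1}$ is PL, with slopes in $\bar P$ and breaks in $\varphi(A)$.

The jump cocycle of this model is a coboundary. For ordinary pairs this is Theorem A4.1. For quadratic pairs, apply Lemma A6.1 with $M=A$: there is a single coset, so $w=0$, and Lemma A3.1(ii) applies. By Proposition A5.1(i), $\varphi$ is PL.

Let $s$ be one of its slopes. Then $sA\subseteq\bar A$, since $A$ is generated by its small elements. By Lemma A5.2 and the formula in its proof, $P\subseteq\bar P$, and $\varphi$ has slopes in $s\bar P$ and breaks in $A$.

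If $(\bar A,\bar P)$ were $n$-adic, the inclusions $P\subseteq\bar P$ and $sA\subseteq\bar A$ would make $(A,P)$ an $n^k$-adic pair for some $k$. So $(\bar A,\bar P)$ is not adic, and by symmetry $\bar P=P$.

All clopen subsets of $X$ now have measure in $sA$. These measures generate $\bar A$, so $\bar A=sA$. Finally, (Q1) applied to $\varphi/s$ on $[0,\ell]$ gives
$$\bar\ell-s\ell=\varphi(\ell)-s\ell\in IP\cdot\bar A.\qquad∎$$

# Notes

## N1 Related articles

**Cocycles.** Jumps of derivatives are a standard tool for PL-maps; see [Her79], [Bri96] and [Lio08]. The closest precedent for Chapter A is [Mat24]. Matui computes the first cohomology of translation groupoids in rank at least $2$ and deduces his classification from it. Case 1 of Theorem A4.1 and Lemma A6.1 are close to that computation, and Theorem 3 is due to him when $P$ is finitely generated and $A$ has rank at least $2$.

His method does not cover rank one, which is Case 2 of our Theorem A4.1. Moreover, Stein's groups have all translations by $A$ among their germs, whereas $B(I;A,P)$ has only those by $IP\cdot A$. This difference is the reason Proposition A6.2 is needed.

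**Semi-conjugacies.** The construction of $\pi$ in Section 10.1 follows a pattern that goes back to Rubin. Related results appear in [Lod20], [HM23], [BMRT21] and [HSZ26]. What Theorem 2 adds is that $\pi$ is injective and PL on each component, together with the exact class of pairs for which this always holds.

**Non-standard actions.** The adic deformations in Section 7 are of the type used by Ghys and Sergiescu [GS87]. Measures with prescribed derivative under a circle map are studied in [DY99]. A self-similar PL circle map with quadratic rotation number, akin to our quadratic examples, is exhibited in [BHM22].

## N2 What remains open

We do not determine the groups $G(\bar I;\bar A,\bar P)$ into which a group with a quadratic pair embeds. Nor do we describe the exotic automorphisms in the $n$-adic case with $n\ge3$.
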